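\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbf{N}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathcal{E}}

\title[Vertices of Foulkes modules]
{A short proof of the vertex theorem for Foulkes modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H^{(2^n)}$ be the permutation module of $S_{2n}$ on perfect matchings, over
a field of odd characteristic $p$. Giannelli and Wildon proved that if $tp\le n$
then a Sylow $p$-subgroup of $S_2\wr S_{tp}$ is a vertex of some indecomposable
summand of $H^{(2^n)}$. We give a short proof in which one counting argument
replaces their analysis of bead moves on the abacus, and one identity between
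symmetric functions replaces their use of the classification of vertices.
A further count gives a short proof of the known description of all the
indecomposable summands.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega_n$ be the set of perfect matchings of $\{1,\ldots,2n\}$, and let $F$
be a field of odd prime characteristic $p$. The \emph{Foulkes module}
$H^{(2^n)}$ is the permutation module $F\Omega_n$ for the symmetric group
$S_{2n}$. The stabilizer of a matching is conjugate to $S_2\wr S_n$. We regard
$H^{(2^0)}$ as the trivial module for the trivial group.

For $t\in\N_0$, fix a Sylow $p$-subgroup $Q_t$ of $S_2\wr S_{tp}\le S_{2tp}$;
thus $Q_0$ is trivial. Our purpose is to give a simpler proof of the following
theorem of Giannelli and Wildon \cite[Theorem~1.1]{GW16}.

\begin{theorem}\label{thm:vertices}
If $n\in\N$ and $t\in\N_0$ satisfy $tp\le n$, then $Q_t$ is a vertex of an
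indecomposable summand of $H^{(2^n)}$.
\end{theorem}

The difficulty is to show that every Foulkes module has a non-zero projective
summand. To describe where we find one, we need some definitions. A partition
is \emph{even} if it is the double $2\mu=(2\mu_1,2\mu_2,\ldots)$ of a partition
$\mu$. Call an even partition \emph{minimal} if no even partition of smaller
size has the same $p$-core. If $\gamma$ is the $p$-core of an even partition,
let $\E(\gamma)$ be the set of minimal even partitions with $p$-core $\gamma$,
and let $w(\gamma)$ be their common $p$-weight. We write $B(\gamma,w)$ for the
block of $S_{|\gamma|+wp}$ with $p$-core~$\gamma$.

As in \cite{GW16}, there are three steps: minimal even partitions exist in every
even size; they give projective summands; and projective summands of
$H^{(2^{n-tp})}$ give summands of $H^{(2^n)}$ with vertex $Q_t$. In \cite{GW16}
the first step rests on two propositions about the abacus (Propositions~3.3
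and~3.4), the first needing a long case analysis, and these are then applied to
four families of partitions. The other two steps rest on the classification of
vertices and Green correspondents in \cite[Theorem~1.2]{GW15}, together with the
Brauer correspondence for blocks of symmetric groups.

Our proof of Theorem~\ref{thm:vertices} uses none of these results. We take the
same partitions as \cite[\S5]{GW16}, but prove that they are minimal by counting
the visits of a sequence to a periodic set of intervals. Projectivity is read
off from the ordinary character, by differentiating an identity of Littlewood.
The last step follows the method of \cite{GW15}, but needs only the fixed points
of the single group $Q_t$ on $\Omega_n$.

With one more lemma we obtain all the summands. Let $P^\nu$ be the projective
cover of the simple module $D^\nu$, let $K_t=N_{S_{2tp}}(Q_t)/Q_t$, and let
$R_t$ be the projective cover of the trivial $FK_t$-module.

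\begin{theorem}\label{thm:blocks}
Let $\gamma$ be the $p$-core of an even partition and let $2n=|\gamma|+wp$. The
component of $H^{(2^n)}$ in $B(\gamma,w)$ is non-zero if and only if
$w=w(\gamma)+2t$ for some $t\in\N_0$. It is then indecomposable, with vertex
$Q_t$ and Green correspondent $R_t\boxtimes P^\nu$, where $\nu$ is the greatest
element of $\E(\gamma)$ in the dominance order.
\end{theorem}

This statement is not new. Indecomposability was proved for $w\le2$ in
\cite[Theorem~1.2]{GW16}, and in general by Hemmer and Turek
\cite[Theorem~1.6]{HT}. The vertices and Green correspondents come from
\cite{GW15} and \cite[Theorem~1.1]{Giannelli}. The proof in \cite{HT} uses the
Jantzen--Schaper formula, a formula of Littlewood, the classification of
vertices, and Turek's work \cite{Turek} on the sets $\E(\gamma)$. (In
particular, \cite[Proposition~1.6]{Turek} recognizes the greatest element of
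$\E(\gamma)$ by the arm lengths of its hooks.) We use instead a direct
calculation with class sums. Note that Theorem~\ref{thm:blocks} does not say in
which sizes minimal even partitions exist, so it does not by itself give
Theorem~\ref{thm:vertices}. We do not consider the Loewy series found in
\cite[Theorem~1.3]{GW16}.

\subsection*{Outline}
The standard results we need are stated in \S\ref{sec:pre}. We construct minimal
even partitions in \S\ref{sec:min} and projective summands in \S\ref{sec:proj},
and complete the proof of Theorem~\ref{thm:vertices} in \S\ref{sec:vertices}.
Theorem~\ref{thm:blocks} is proved in \S\ref{sec:blocks}, and
\S\ref{sec:example} gives an example.

\section{Prerequisites}\label{sec:pre}

\subsection*{Characters}
The permutation character of $S_{2n}$ on $\Omega_n$ is $\sum_\mu\chi^{2\mu}$,
summed over the partitions $\mu$ of $n$; see \cite{IRS}. Two irreducible
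characters of a symmetric group lie in the same $p$-block if and only if their
partitions have the same $p$-core \cite[6.1.21]{JK}.

We write $s_\lambda$ for the Schur functions and $\psi_k$ for the power sums in
variables $y_1,y_2,\ldots$. A character $\chi=\sum_\lambda a_\lambda\chi^\lambda$
corresponds to $\sum_\lambda a_\lambda s_\lambda$. The coefficient of
$\psi_{\rho_1}\psi_{\rho_2}\cdots$ in this function is a non-zero multiple of the
value of $\chi$ on permutations of cycle type $\rho$ \cite[I.7]{Macdonald}.
Littlewood's identity \cite[I.5, Example~5]{Macdonald} is
\begin{equation}\label{eq:Littlewood}
\sum_\mu s_{2\mu}=\prod_{i\le j}\frac{1}{1-y_iy_j}
=\exp\sum_{k\ge1}\frac{\psi_k^2+\psi_{2k}}{2k},
\end{equation}
where $\mu$ runs over all partitions, and the second equality follows by taking
logarithms.

The Murnaghan--Nakayama rule states that $\psi_ps_\lambda$ is a signed sum of the
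Schur functions of the partitions obtained by adding a rim $p$-hook to $\lambda$.
The adjoint of multiplication by $\psi_p$ is $p\,\partial/\partial\psi_p$, which
therefore removes rim $p$-hooks. See
\cite[I.3, Example~11 and I.5, Example~3]{Macdonald}.

\subsection*{Permutation modules}
Let $\Z_p$ denote the $p$-adic integers. The next theorem is taken from
\cite[(0.4) and \S3]{Broue}.

\begin{theorem}[Brou\'e]\label{thm:Broue}
Let a finite group $G$ act on a finite set $\Omega$. Let $Q$ be a $p$-subgroup
of $G$, with set of fixed points $\Omega^Q$.
\begin{enumerate}
\item[(i)] Every direct summand of the $\Z_pG$-module $\Z_p\Omega$ has a basis
permuted by~$Q$.
\item[(ii)] The Green correspondence gives a bijection, preserving
multiplicities, from the indecomposable summands of $F\Omega$ with vertex $Q$ to
the indecomposable projective summands of the $F[N_G(Q)/Q]$-module $F\Omega^Q$.
\end{enumerate}
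\end{theorem}

\section{Minimal even partitions}\label{sec:min}

Let $h=(p-1)/2$. Given a partition $\mu$, extended by zero parts, put
\[ x_i(\mu)=\mu_i+ih \qquad (i\ge1). \]
These numbers have the following two properties.
\begin{enumerate}
\item[(A)] $x_{i+1}(\mu)\le x_i(\mu)+h$ for all $i$.
\item[(B)] If $\lambda$ and $\mu$ have at most $N$ non-zero parts, and $2\lambda$
and $2\mu$ have the same $p$-core, then the lists
$x_1(\lambda),\ldots,x_N(\lambda)$ and $x_1(\mu),\ldots,x_N(\mu)$ agree modulo
$p$, up to order.
\end{enumerate}
Property (A) says that the parts of $\mu$ weakly decrease. For (B), recall that
removing a rim $p$-hook from $2\mu$ subtracts $p$ from one of its
$\beta$-numbers $2\mu_i-i+N$ \cite[\S2.7]{JK}. So the multiset of residues of
these numbers depends only on $N$ and the $p$-core. Now use
$2x_i(\mu)\equiv2\mu_i-i \pmod p$.

\begin{proposition}\label{prop:minimal}
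For every $n\in\N_0$ there is a minimal even partition of $2n$.
\end{proposition}

\begin{proof}
For $m\ge h$, let $\kappa^m$ be the partition whose $i$th part is
$\max(m-ih,0)$. Then $\kappa^h$ is empty and
$|\kappa^{m+1}|-|\kappa^m|=\lfloor m/h\rfloor\ge1$. Hence we may write
$n=|\kappa^m|+r$ with $m\ge h$ and $0\le r<\lfloor m/h\rfloor$. Let $\lambda$ be
the partition of $n$ obtained by adding $1$ to each of the first $r$ parts of
$\kappa^m$. Thus $x_i(\kappa^m)=\max(m,ih)$, and the sequence $x_i(\lambda)$ is
obtained from this by changing the first $r$ terms from $m$ to $m+1$.

Suppose that $2\mu$ has the same $p$-core as $2\lambda$. We must show that
$|\mu|\ge n$. Since $h$ is prime to $p$, we may choose $N$ as in (B) so that
\[ (N+1)h=m+Tp \quad\text{for some } T\in\N. \]
For $j\in\Z$ let $I_j$ be the interval of $h$ integers
\[ I_j=\{m+jp-h,\ldots,m+jp-1\}, \]
and call an integer \emph{marked} if it lies in one of these disjoint intervals.
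Whether an integer is marked depends only on its residue modulo $p$. As
$h+2\le p$, neither $m$ nor $m+1$ is marked.

The terms $x_i(\lambda)$ with $ih\le m$ equal $m$ or $m+1$. The remaining terms
with $i\le N$ are the multiples of $h$ strictly between $m$ and $m+Tp$, each
taken once. The marked integers in this range form the intervals
$I_1,\ldots,I_T$, and each interval contains exactly one multiple of $h$. So
exactly $T$ of $x_1(\lambda),\ldots,x_N(\lambda)$ are marked. By (B), exactly $T$
of $x_1(\mu),\ldots,x_N(\mu)$ are marked.

Suppose that $x_\ell(\mu)<m$ for some $\ell$. Then $\ell\le N$, and the sequence
$x_\ell(\mu),\ldots,x_{N+1}(\mu)$ starts below $m$ and ends at $m+Tp$. For
$0\le j\le T$, its last term less than $m+jp$ lies in $I_j$, by (A). This gives
$T+1$ marked terms among $x_1(\mu),\ldots,x_N(\mu)$, a contradiction. Therefore
$x_i(\mu)\ge\max(m,ih)$ for all $i$; that is, $\mu_i\ge\kappa^m_i$ for all $i$.

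Finally, among its first $N$ terms, the sequence for $\lambda$ has $r$ more terms
congruent to $m+1$ modulo $p$ than the sequence for $\kappa^m$. By (B) so does
the sequence for $\mu$. Hence $\mu_i\ne\kappa^m_i$ for at least $r$ values of
$i$, and $|\mu|\ge|\kappa^m|+r=n$.
\end{proof}

\section{Even partitions and projective summands}\label{sec:proj}

The following result is the untwisted case of \cite[Proposition~5.1]{GW15},
where it is deduced from the classification of vertices.

\begin{proposition}\label{prop:projective}
Suppose that a minimal even partition of $2n$ has $p$-core $\gamma$. Then the
component of $H^{(2^n)}$ in $B(\gamma,w(\gamma))$ is non-zero and projective,
with ordinary character $\chi=\sum_{\nu\in\E(\gamma)}\chi^\nu$.
\end{proposition}

\begin{proof}
Let $\Phi=\sum_\mu s_{2\mu}$. Since $p$ is odd, \eqref{eq:Littlewood} gives
\[ p\,\frac{\partial\Phi}{\partial\psi_p}=\psi_p\Phi. \]
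For $k\in\Z$, let $\Phi_k$ be the sum of those $s_{2\mu}$ for which $|\mu|=k$ and
$2\mu$ has $p$-core $\gamma$. By the Murnaghan--Nakayama rule, the operators on
both sides of the equation preserve $p$-cores. Comparing the terms of degree
$2n-p$ with $p$-core $\gamma$, we get
\[ p\,\frac{\partial\Phi_n}{\partial\psi_p}=\psi_p\Phi_{n-p}. \]
The right-hand side is zero by minimality. So $\Phi_n$ does not involve
$\psi_p$. As $\Phi_n$ corresponds to $\chi$, this character vanishes on every
permutation having a $p$-cycle, and in particular on every element of order $p$.

Let $L$ be the component of $\Z_p\Omega_n$ in $B(\gamma,w(\gamma))$. Its
character is $\chi$, so $L\ne0$. By Theorem~\ref{thm:Broue}(i), $L$ has a basis
permuted by a Sylow $p$-subgroup $P$ of $S_{2n}$. An element $g\in P$ of order
$p$ fixes $\chi(g)=0$ members of this basis. Hence $P$ acts freely on the basis,
so $L$ is free over $\Z_pP$ and therefore projective over $\Z_pS_{2n}$. The
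corresponding component of $H^{(2^n)}$ is $F\otimes_{\Z_p}L$, which is
consequently non-zero and projective.
\end{proof}

\section{Proof of Theorem~\ref{thm:vertices}}\label{sec:vertices}

Let $Q=Q_t$, acting on $\{1,\ldots,2n\}$ through the first $2tp$ points. It fixes
none of these points, since if $t\ge1$ then $S_2\wr S_{tp}$ contains an element
of order $p$ moving all of them. Hence
\[ N_{S_{2n}}(Q)/Q=K_t\times S_{2(n-tp)}. \]
In a matching fixed by $Q$, the partner of a $Q$-fixed point is again $Q$-fixed.
Therefore $\Omega_n^Q=\Omega_{tp}^Q\times\Omega_{n-tp}$, and
\begin{equation}\label{eq:factor}
F\Omega_n^Q\cong V_t\boxtimes H^{(2^{n-tp})},
\qquad\text{where } V_t=F\Omega_{tp}^Q.
\end{equation}

The $FK_t$-module $V_t$ is non-zero, because $Q\le S_2\wr S_{tp}$. If
$\omega\in\Omega_{tp}^Q$, then the stabilizer of $\omega$ in $S_{2tp}$ is
conjugate to $S_2\wr S_{tp}$ and contains $Q$, so it has $Q$ as a Sylow
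$p$-subgroup. Thus the stabilizer of $\omega$ in $K_t$ has order prime to $p$. It
follows that $V_t$ is projective.

By Propositions~\ref{prop:minimal} and~\ref{prop:projective}, $H^{(2^{n-tp})}$
has a non-zero projective summand $W$. By \eqref{eq:factor}, $V_t\boxtimes W$ is
a non-zero projective summand of $F\Omega_n^Q$. Theorem~\ref{thm:Broue}(ii) now
gives an indecomposable summand of $H^{(2^n)}$ with vertex $Q_t$. \qed

\section{Proof of Theorem~\ref{thm:blocks}}\label{sec:blocks}

The proof of the next lemma is a triangularity argument in the manner of Farahat
and Higman \cite{FH}. Related results on generators for this endomorphism
algebra, and on its connection with Jucys--Murphy elements, are in \cite{AC} and
\cite{Matsumoto}.

\begin{lemma}\label{lemma:centre}
Every endomorphism of $H^{(2^n)}$ is given by an element of the centre of
$FS_{2n}$. Hence each non-zero block component of $H^{(2^n)}$ is indecomposable.
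\end{lemma}

\begin{proof}
Fix $\omega\in\Omega_n$. For any $\omega'\in\Omega_n$, the edges of $\omega$ and
$\omega'$ form disjoint cycles of lengths $2\rho_1,2\rho_2,\ldots$, where a
common edge counts as a cycle of length~$2$. Call the partition $\rho$ of $n$ the
\emph{type} of $\omega'$, and let $a_\rho$ be the sum of all matchings of type
$\rho$. The matchings of a given type form one orbit of the stabilizer of
$\omega$. An endomorphism is determined by the image of $\omega$, and this image
is a linear combination of the $a_\rho$. So it suffices to show that each
$a_\rho$ lies in $Z(FS_{2n})\omega$.

Let $e(\rho)$ be the number of parts of $\rho$ greater than $1$, and let
$k(\rho)$ be their sum. Let $g\in S_{2n}$ have cycle type $\rho\cup(1^n)$, so
that $g$ moves $k(\rho)$ points. If $g\omega$ has type $\sigma$, then exactly
$k(\sigma)$ edges of $\omega$ are not in $g\omega$, and each of them contains a
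moved point. Hence $k(\sigma)\le k(\rho)$, and equality forces $g$ to move at
most one point of each edge of $\omega$.

Suppose that $g$ has this last property. A non-trivial cycle $(u_1,\ldots,u_d)$
of $g$ then gives a $2d$-cycle with edges $\{u_i,v_i\}\in\omega$ and
$\{v_i,u_{i+1}\}\in g\omega$, where indices are read modulo $d$. So
$\sigma=\rho$. Conversely, given $\omega'$ of type $\rho$, to specify such a $g$
with $g\omega=\omega'$ is to choose, on each cycle of length at least $4$, which
of the two sets of alternate vertices is moved. There are $2^{e(\rho)}$ choices.
Thus the class sum $c_\rho$ of the permutations of cycle type $\rho\cup(1^n)$
satisfies
\[ c_\rho\,\omega\in 2^{e(\rho)}a_\rho+\sum_{k(\sigma)<k(\rho)}Fa_\sigma. \]
As $2$ is invertible in $F$, the first assertion follows by induction on
$k(\rho)$. The endomorphism ring of a non-zero block component is therefore a
quotient of the centre of the block, and so is local.
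\end{proof}

To locate the summands we use the Brauer correspondence for blocks of symmetric
groups, due to Brou\'e \cite{BroueBlocks}, in the form given in
\cite[Theorem~2.7]{GW15}. Let $U$ be an indecomposable summand of a permutation
module for $S_{2n}$, lying in $B(\gamma,w)$, with a vertex that moves exactly the
first $sp$ points. Then the Green correspondent of $U$, restricted to the
symmetric group on the other $2n-sp$ points, lies in $B(\gamma,w-s)$.

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
If the component is non-zero then some even partition of $2n$ has $p$-core
$\gamma$. So $w\ge w(\gamma)$, and $w-w(\gamma)$ is even because $p$ is odd.

Conversely, let $w=w(\gamma)+2t$, and let $W$ be the component of
$H^{(2^{n-tp})}$ in $B(\gamma,w(\gamma))$. By Proposition~\ref{prop:projective}
and Lemma~\ref{lemma:centre}, $W\cong P^\nu$ for some $\nu$, and its character is
$\sum_{\lambda\in\E(\gamma)}\chi^\lambda$. By Brauer reciprocity and
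\cite[\S12]{James}, the character of $P^\nu$ contains $\chi^\nu$, and contains
$\chi^\lambda$ only if $\lambda\unlhd\nu$. Hence $\nu$ is the greatest element of
$\E(\gamma)$.

By \eqref{eq:factor} and Theorem~\ref{thm:Broue}(ii), the indecomposable summands
of the non-zero projective module $V_t\boxtimes W$, counted with multiplicity,
are Green correspondents of summands of $H^{(2^n)}$ with vertex $Q_t$. By the
Brauer correspondence, these summands all lie in $B(\gamma,w)$. By
Lemma~\ref{lemma:centre} there is only one of them, and it is the whole block
component. So this component has vertex $Q_t$ and Green correspondent
$V_t\boxtimes W$. In particular the projective module $V_t$ is indecomposable.
Being a permutation module, it maps onto the trivial module, and so
$V_t\cong R_t$.
\end{proof}

\begin{remark}
Taking $w\le2$ in Theorem~\ref{thm:blocks} gives \cite[Theorem~1.2]{GW16}. The
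assertion there that $|\E(\gamma)|=2$ when $w(\gamma)=1$ holds because an
indecomposable projective module in a block of weight $1$ has exactly two
ordinary constituents. Taking $t=\lfloor n/p\rfloor$ gives the count of summands
with largest vertex in \cite[Theorem~1.4]{GW16}, since every even partition of
size less than $2p$ is minimal.
\end{remark}

\section{Example: $H^{(2^{12})}$ in characteristic $3$}\label{sec:example}

Let $p=3$. Then $h=1$ and $\kappa^m$ is the staircase $(m-1,\ldots,2,1)$. For
$n=12$ the proof of Proposition~\ref{prop:minimal} takes $m=5$, $r=2$ and
$\lambda=(5,4,2,1)$. The sequence $x_i(\lambda)$ is $6,6,5,5,5,6,7,8,\ldots$ and
the marked integers are those congruent to $1$ modulo $3$. If $2\mu$ has the same
$3$-core as $2\lambda$, then a term $x_i(\mu)$ below $5$ would force a visit to
$4$, and so one marked term too many.

The table shows the minimal even partition of $2(12-3t)$ given by the
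construction for each $t$. The last column gives the block of $S_{24}$ containing
the resulting summand of $H^{(2^{12})}$ with vertex $Q_t$.
\[
\begin{array}{cccc}
t & \text{partition} & \text{$3$-weight} & \text{block}\\ \hline
0 & (10,8,4,2) & 6 & B\bigl((2,2,1,1),6\bigr)\\
1 & (8,6,4) & 3 & B\bigl((5,3,1),5\bigr)\\
2 & (6,4,2) & 0 & B\bigl((6,4,2),4\bigr)\\
3 & (4,2) & 0 & B\bigl((4,2),6\bigr)\\
4 & \varnothing & 0 & B(\varnothing,8)
\end{array}
\]

\end{document}
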